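# Global rigidity for Anosov diffeomorphisms with dynamically equivalent unstable leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unstable leaves of an Anosov diffeomorphism carry a metric which the diffeomorphism expands by a constant factor. We prove that an Anosov diffeomorphism of a closed manifold is topologically conjugate to an affine map of an infranilmanifold if and only if these metric spaces are quasi-isometric to each other. No pinching, transitivity or global product structure is assumed. In the transitive case it suffices that one quasi-isometry class of leaves be nonmeager or have positive measure.

## 1 Introduction

This paper concerns the topological classification of Anosov diffeomorphisms of arbitrary closed manifolds. We give a necessary and sufficient condition for the existence of an algebraic model. It involves only the large scale geometry of the unstable leaves.

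Anosov and Smale asked whether every Anosov diffeomorphism is topologically conjugate to an affine map of an infranilmanifold; see Spatzier [Sp] for a recent account. The answer is positive on infranilmanifolds and in codimension one (Franks [Fr], Manning [M], Newhouse [N]). It is also positive under pinching of both the stable and the unstable spectrum (Brin and Manning [BM], Nekrashevych [Nk]). Hammerlindl [Ha] showed that a diffeomorphism is algebraic exactly when it has global product structure with polynomial bounds.

Higher rank provides another route. Kalinin and Sadovskaya [KS] classified totally nonsymplectic $\mathbb Z^k$ actions whose coarse Lyapunov foliations are jointly integrable and quasiconformal or pinched. They used nonstationary linearization to put an affine structure on each leaf, and then proved that holonomies preserve it.

We work with a single diffeomorphism and do not begin with any model for its leaves. We assume only that any two unstable leaves are quasi-isometric in the dynamical metric. Nothing is assumed about the spectrum, the stable leaves or the manifold. Transitivity, global product structure and the nilpotent group all come out of the proof. We do not know how to verify the condition for every Anosov diffeomorphism, so the Anosov–Smale problem is not settled here. Our theorem shows that it is equivalent to this one-sided statement.

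Several ideas have earlier sources. The dynamical metric is of the kind used by Hamenstädt [H] and Fathi [Fa]. Holonomy invariant lengths were used to extend holonomies by Hiraide [Hi]; see also Carvalho [C]. Baire category arguments for quasi-isometry types of leaves are due to Álvarez López and Candel [AC], and parallel fibers in metric spaces appear in Le Donne and Xie [LX]. The passage from homogeneous metric spaces to Lie groups follows Gromov [G] and [CKLNO]. The use of extremal orbits in Section 5.2 is borrowed from ergodic optimization.

Section 2 contains the definitions and Section 3 the results. The proofs occupy Sections 4–6.

## 2 Preliminaries

### 2.1 Anosov diffeomorphisms and algebraic models

Throughout, $f$ is a $C^1$ Anosov diffeomorphism of a closed connected manifold $M$, with invariant foliations $W^s$ and $W^u$. We call $f$ *algebraic* if it is topologically conjugate to a map of an infranilmanifold $\Pi\backslash N$ induced by $x\mapsto n\,\alpha(x)$, where $n\in N$ and $\alpha$ is a hyperbolic automorphism of $N$.

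We use the spectral decomposition in the following form. Every unstable leaf meets a basic set, and some basic set is a union of unstable leaves. For a suitable iterate, every basic set is mixing and contains a fixed point.

The letters $C$ and $c$ denote positive constants which may change from line to line.

### 2.2 The dynamical metric

Let $d^u$ be the distance along unstable leaves for an adapted Riemannian metric, so that $d^u(fx,fy)\ge\lambda\, d^u(x,y)$ with $\lambda>1$. Fix $1<\Lambda<\lambda$ and set
$$\rho(x,y)=\sup_{n\in\mathbb Z}\ \Lambda^{-n}\min\{1,\,d^u(f^nx,f^ny)\}.$$
This is a proper metric on each unstable leaf, it induces the leaf topology, and
$$\rho(fx,fy)=\Lambda\,\rho(x,y).$$
If $\tau(x,y)$ is the largest $n$ with $d^u(f^nx,f^ny)\le1$, then $\Lambda^{-\tau-1}\le\rho\le\Lambda^{-\tau}$. Balls $B(x,r)$ and distances in unstable leaves refer to $\rho$, and the balls are closed.

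Every ball of radius $\Lambda$ is covered by a uniformly bounded number of unit balls. By scaling, there is $\delta$ such that
$$\text{an $\varepsilon$-separated subset of a ball of radius $R\ge\varepsilon$ has at most } C(R/\varepsilon)^{\delta}\text{ points.}\tag{2.1}$$
If $z_j\to z$ in $M$, then the pointed spaces $(W^u(z_j),z_j)$ converge to $(W^u(z),z)$ in the Gromov–Hausdorff sense. Indeed, on bounded sets only finitely many terms of the supremum matter, up to a small error.

**Definition 2.1** Two unstable leaves are *dynamically equivalent* if they are quasi-isometric with respect to $\rho$. That is, for some $K$ and $r$ there is a map $h$ from one to the other, with $r$-dense image, such that
$$K^{-1}\rho(x,y)-r\le\rho(hx,hy)\le K\rho(x,y)+r.$$

The inequalities say that $h$ changes by a bounded amount the number of backward iterates needed to bring two points within unit distance. So the notion is independent of the choices made, and it is preserved by topological conjugacy and by passing to iterates. It implies quasi-isometry with respect to $d^u$.

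### 2.3 Holonomy and global product structure

A *stable path* is a path in a stable leaf. Let $\mathcal P$ be the set of stable paths which start in a given unstable leaf $W$. By local product structure, such a path can be slid along unstable leaves to all nearby starting points in $W$. This defines a Hausdorff topology on $\mathcal P$ for which the starting point map $\mathcal P\to W$ is a local homeomorphism.

A *transport* of a set $S\subset W$ is a continuous section of $\mathcal P$ over $S$. It is a transport *along* each of its paths. Its *end map*, the usual holonomy, sends a point of $S$ to the end of its path. We use the following facts.

- **(T1)** Two transports of a connected set along the same path coincide. A transport of a compact set extends to a neighborhood.
- **(T2)** There is $C_0$, depending only on $f$, such that the end map $h$ of any transport of an open set is $C_0$-bi-Lipschitz near each point.
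- **(T3)** For every $R$ there is $\varepsilon$ such that each ball $B(x,R)$ has a transport along each stable path from $x$ of leafwise diameter at most $\varepsilon$.

To see (T2), take $a,b$ close to the given point. Then $n=\tau(a,b)$ is large and $f^nhf^{-n}$ is a holonomy along a very short path. So $\tau(ha,hb)$ differs from $n$ by a bounded amount.

**Lemma 2.2** *Suppose that every unstable leaf has a transport along every stable path starting in it. Then $f$ has global product structure: $\tilde M=X\times Y$, with lifted unstable leaves $X\times\{y\}$ and lifted stable leaves $\{x\}\times Y$.*

*Proof.* Fix $z$. Since $W^s(z)$ is simply connected, transporting $W^u(z)$ defines a local homeomorphism $\Phi\colon W^u(z)\times W^s(z)\to M$ which respects both foliations. Reversing paths shows that $\Phi(\cdot,y)$ is a homeomorphism onto $W^u(y)$. Given a preimage of the center of a product box, we lift the box by transporting the whole unstable leaf along the central stable plaque. Thus $\Phi$ is a covering. Its domain is simply connected. ∎

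## 3 Main results

**Theorem 3.1** *An Anosov diffeomorphism of a closed connected manifold is algebraic if and only if any two of its unstable leaves are dynamically equivalent.*

For transitive diffeomorphisms we obtain a dichotomy.

**Theorem 3.2** *Let $f$ be a transitive Anosov diffeomorphism which is not algebraic. Then the union of the leaves in any dynamical equivalence class is meager. It also has measure zero for every weakly mixing invariant probability measure of full support. In particular, there are uncountably many classes.*

If $f$ is transitive and $\dim W^u=1$, then the Margulis length is comparable to a power of $\rho$, so all leaves are equivalent. Thus Theorem 3.1 contains Franks' codimension one theorem.

The next corollary is a topological counterpart of the use of nonstationary linearizations in [KS]. The model need not be linear or homogeneous, and the charts need not depend continuously on the base point.

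**Corollary 3.3** *Let $T$ be a homeomorphism of a metric space $Z$. Suppose that there are homeomorphisms $h_x\colon (W^u(x),d^u)\to Z$, $x\in M$, such that $h_{fx}\circ f=T\circ h_x$ and the families $\{h_x\}$ and $\{h_x^{-1}\}$ are uniformly equicontinuous. Then $f$ is algebraic.*

**Corollary 3.4** *Suppose that a $\mathbb Z^k$ action on a closed connected manifold has an Anosov element whose unstable leaves are dynamically equivalent. Then the action is topologically conjugate to an affine action on an infranilmanifold.*

For the smoothness of such a conjugacy in the absence of rank one factors, see Rodriguez Hertz and Wang [RW] and the discussion in [Sp].

## 4 Proof of Theorem 3.1: global product structure

For an affine map, left translations of $N$ carry unstable leaves to one another and preserve $\tau$. So the condition is necessary. In Sections 4 and 5 we assume that all unstable leaves are dynamically equivalent.

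### 4.1 Outline of the proof

In Section 4.2 we show that the leaves are uniformly bi-Lipschitz homogeneous. In Sections 4.3 and 4.4 we study partitions of the leaves which are preserved by all bi-Lipschitz maps. The classes of a maximal such partition are parallel, but they need not be preserved by holonomies, which are only locally bi-Lipschitz.

In Sections 4.5 and 4.6 we therefore build an increasing sequence of holonomy invariant partitions. Each quotient carries a length which holonomy distorts by a bounded factor. This allows us to transport the classes of one partition after another, and finally whole leaves.

In Section 5 the same lengths are used to show that $\pi_1(M)$ is virtually nilpotent and to construct the conjugacy.

### 4.2 Homogeneity of the leaves

We replace $f$ by an iterate whose basic sets $\Omega_i$ are mixing and contain fixed points $o_i$. Let $\Omega_1$ be a union of unstable leaves, and put $o=o_1$ and $L=W^u(o)$.

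**Lemma 4.1** *There is $K$ such that for all $x\in M$ and $t>0$ there is a homeomorphism $g\colon L\to W^u(x)$ with $g(o)=x$ and*
$$K^{-1}t\,\rho(a,b)\le\rho(ga,gb)\le Kt\,\rho(a,b).$$

We call such $g$ a *chart at $(x,t)$*.

*Proof.* Let $\mathcal A(K,r)$ be the set of pairs $(z,z')$ for which some map $W^u(z)\to W^u(z')$ as in Definition 2.1 sends $z$ within $r$ of $z'$. Taking limits of such maps shows that $\mathcal A(K,r)$ is closed and that $\bigcap_{r>0}\mathcal A(K,r)=\mathcal A(K,0)$. For $r=0$ the maps are bi-Lipschitz homeomorphisms. Since $f^{-1}\times f^{-1}$ sends $\mathcal A(K,r)$ into $\mathcal A(K,r/\Lambda)$,
$$\text{a pair whose forward orbit visits $\mathcal A(K,r)$ infinitely often lies in $\mathcal A(K,0)$.}\tag{4.1}$$

By the Baire theorem, $\{o_i\}\times U\subset\mathcal A(K,r)$ for some $K$, $r$ and some nonempty relatively open $U\subset\Omega_i$. After enlarging $K$ and $r$ we have $U\times U\subset\mathcal A(K,r)$. Mixing and (4.1) give $\Omega_i\times\Omega_i\subset\mathcal A(K,0)$. Also, (4.1) applies to the fixed pairs $(o,o_i)$.

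Every leaf meets some $\Omega_i$, so all leaves are uniformly bi-Lipschitz equivalent to $L$. Since $L\subset\Omega_1$, we can prescribe the image of $o$. Composing with powers of $f|_L$ gives all scales. ∎

### 4.3 Invariant relations

By a *relation* we mean an equivalence relation $R$ on $M$ whose classes $R(x)$ lie in unstable leaves, and which is preserved by all bi-Lipschitz homeomorphisms between unstable leaves. In particular, it is preserved by $f$ and by charts. It is *closed* or *connected* if its classes are so in the leaf topology. We write $\bar R(x)$ for the closure of $R(x)$.

**Lemma 4.2** *Let $R$ be a relation.*

1. *$\bar R$ is a closed relation. If $x_j\to x$ in a leaf, then $\bar R(x_j)\to\bar R(x)$ in the Kuratowski sense.*
2. *For every $\eta>0$ there is $\varepsilon>0$ such that, if $z\in\bar R(x)\cap B(x,t)$ and $\rho(x,x')\le\varepsilon t$, then $\operatorname{dist}(z,\bar R(x'))\le\eta t$.*
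3. *There are $a_1,\dots,a_m\in R(o)$ with the following property. For any distinct $\bar R$-equivalent $x,x'$ there is a sequence $x=x_0,x_1,\dots$ converging to $x'$, with $x_{k+1}=g_k(a_{i_k})$, where $g_k$ is a chart at $(x_k,\,2^{-k}K\rho(x,x'))$.*
4. *If $R$ is closed and connected, any equivalent points $x,x'$ are joined in their class by a path of diameter at most $C\rho(x,x')$.*

*Proof.* (1) Charts $g_j$ at $(x_j,1)$ subconverge to a chart $g$ at $(x,1)$, and $\bar R(x_j)=g_j\bar R(o)$ subconverges to $g\bar R(o)=\bar R(x)$. Taking $x_j$ in one $R$-class shows that the sets $\bar R(x)$ form a partition.

(2) This follows from (1) for $x=o$ and $t=K$, and in general by a chart.

(3) Choose the $a_i$ to approximate $\bar R(o)\cap B(o,1)$ within $1/(2K^2)$. If $\rho(x_k,x')\le2^{-k}\rho(x,x')$, then $g_k^{-1}x'\in B(o,1)$, and a suitable $a_i$ halves this bound.

(4) By connectedness and compactness, there is $m$ such that each point of $R(o)\cap B(o,1)$ is reached from $o$ by $m$ steps in $R(o)$ of length at most $1/(2K^2)$. Using charts,
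$$\text{equivalent points at distance $\le t$ are joined in their class by $m$ steps of length $\le t/2$.}\tag{4.2}$$
Repeated subdivision gives the path. ∎

In particular, $\operatorname{dist}(z,\bar R(x))$ is continuous in $(z,x)$.

Let $P\subset A$ be closed relations. We say that $P$ is *parallel in $A$* if
$$\operatorname{dist}(z,P(x'))\le C\rho(x,x')\quad\text{for all }(x,x')\in A\text{ and }z\in P(x).$$
In this case the Hausdorff distance $d_P(x,x')$ between $P(x)$ and $P(x')$ is a pseudometric on each $A$-class, comparable to $\operatorname{dist}(x,P(x'))$.

Let $n_A(t)$ be the largest cardinality of a $1$-separated subset of $A(o)\cap B(o,t)$, and let $\dim A=\limsup_{t\to\infty}\log n_A(t)/\log t$. By (2.1), $\dim A\le\delta$.

**Lemma 4.3** *If $A$ is connected and $P\ne A$ is parallel in $A$, then $\dim A\ge\dim P+1$.*

*Proof.* The continuous function $z\mapsto\operatorname{dist}(o,P(z))$ on $A(o)$ vanishes at $o$ and is unbounded, by scaling. So there are $P$-classes in $A(o)$ at distances $C,2C,\dots,kC$ from $o$. For large $C$, parallelism shows that they are at distance at least $1$ from each other. By a chart, each of them has $n_P(k)$ points which are $1$-separated and lie within $C'k$ of $o$. Hence $n_A(C'k)\ge k\,n_P(k)$. ∎

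### 4.4 Maximal relations

**Proposition 4.4** *Let $E\subsetneq A$ be closed relations, with $A$ connected. Then there are a closed relation $P$, parallel in $A$, with $E\subset P\subsetneq A$, and a number $p\ge1$, such that:*

- *(a) $\sum_i d_P(x_i,x_{i+1})^p\ge c\,d_P(x_0,x_m)^p$ for every sequence $x_0,\dots,x_m$ in an $A$-class.*
- *(b) For arbitrarily small $\varepsilon$ there is a sequence $o=x_0,\dots,x_m$ in $A(o)$ with $d_P(x_i,x_{i+1})\le\varepsilon$, $m\le C\varepsilon^{-p}$ and $\operatorname{dist}(o,P(x_m))\ge c$.*

*Proof.* Consider an increasing family of closed relations properly contained in $A$. If the closure of their union were $A$, one of them would contain the points $a_i$ of Lemma 4.2(3), and would equal $A$. So Zorn's lemma gives a maximal closed relation $P$ with $E\subset P\subsetneq A$.

*Parallelism.* For $(x,x')\in A$ put $e(x,x')=\sup_{z\in P(x)}\operatorname{dist}(z,P(x'))$. We claim that $e$ is finite on some pair outside $P$.

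Suppose not. The set
$$S=\{x'\in A(o)\cap B(o,K):\ \operatorname{dist}(o,P(x'))\ge1/K\}$$
is compact. So there is $R$ such that for each $x'\in S$ some $z\in P(o)\cap B(o,R)$ has $\operatorname{dist}(z,P(x'))>2K$. Using charts, whenever $(x,x')\in A$ and $t=\operatorname{dist}(x,P(x'))>0$, there is $z\in P(x)\cap B(x,KRt)$ with $\operatorname{dist}(z,P(x'))\ge2t$. Iterating, we get $z_k\in P(x)$ with
$$t_k=\operatorname{dist}(z_k,P(x'))\to\infty,\qquad \rho(x,z_k)\le KRt_k.$$
This contradicts Lemma 4.2(2) and proves the claim.

Finiteness of $e$ is symmetric. Indeed, suppose that $e(x,x')<\infty$ while points $z_k'\in P(x')$ have $t_k=\operatorname{dist}(z'_k,P(x))\to\infty$. Let $z_k\in P(x)$ be nearest to $z_k'$, and choose $w_k\in P(x')$ within $e(x,x')$ of $z_k$. Lemma 4.2(2), applied to $z_k'\in P(w_k)$ and the pair $w_k,z_k$, gives $t_k=o(t_k)$, which is absurd.

Since $e$ satisfies the triangle inequality, $\{e<\infty\}$ is a relation strictly containing $P$. By maximality its closure is $A$. For the sequence of Lemma 4.2(3) we have $e(x,x_k)\le C\rho(x,x')$. Letting $k\to\infty$ for each fixed $z\in P(x)$ gives $e(x,x')\le C\rho(x,x')$. So $P$ is parallel in $A$.

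*Proof of (b).* Let $r_n$ be the least number of steps of $d_P$-length at most $1$ needed, in any $A$-class, to cover a $d_P$-distance of at least $\Lambda^n$. We have $\Lambda^n\le r_n$, and $r_n\le C^{n+1}$ by (4.2).

Fix $k$ with $\Lambda^k\ge2$ and take a sequence realizing $r_{n+m+2k}$. Cut it each time it first reaches distance at least $\Lambda^n$ from the previous cut. Each complete piece has at least $r_n$ steps. Consecutive cut points are at distance at most $\Lambda^{n+k}$, and together they cover a distance of at least $\Lambda^{n+k+m}$. Applying $f^{-n-k}$ shows that there are at least $r_m$ complete pieces. Thus
$$r_{n+m+2k}\ge r_nr_m .$$
By Fekete's lemma, $r_n^{1/n}\to\Lambda^p$ for some $1\le p<\infty$, and $r_n\le C\Lambda^{np}$. Applying $f^{-n}$ and the inverse of a chart to a minimizing sequence gives (b).

*Proof of (a).* Let $d'(x,x')$ be the infimum of $\sum d_P(x_i,x_{i+1})^p$ over sequences from $x$ to $x'$ in $A(x)$. This is a continuous pseudometric, and its zero set is a closed relation between $P$ and $A$. If the zero set is $P$, then $d'(o,\cdot)\ge c$ on $S$, and charts give (a).

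Otherwise $d'=0$. By compactness, there are finitely many lists $(s_i)$ of positive numbers with $\sum s_i^p<1$ such that each point of $A(o)\cap B(o,K)$ is reached from $o$ by steps of $d_P$-lengths at most $s_i/K$, for one of the lists. Choose $q<p$ with $\sum s_i^q\le1$ for all the lists.

Using charts, a step of $d_P$-length at most $t$ can be replaced by steps of lengths at most $s_it$. Start with $t=C\Lambda^n$ and repeat until all the bounds lie in $(\min s_i,\,1]$. The sum of their $q$th powers never increases, so $r_n\le C\Lambda^{nq}$. This contradicts the definition of $p$. ∎

### 4.5 Transport of classes

A closed relation $E$ is *local* if the end map of any transport of an open set takes $E$-equivalent points to $E$-equivalent points in some neighborhood of each point. It is *complete* if each class has a transport along every stable path starting in it.

Let $E$ be closed, connected, local and complete. End maps of transports of classes take classes into classes, by locality and Lemma 4.2(4). A set is *saturated* if it is a union of $E$-classes.

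We call a transport of a set $S$ *coherent* if the paths at any two equivalent points of $S$ belong to one transport of their class. By (T1), a transport of a saturated set is coherent. By Lemma 4.2(4), a transport of $B(x,Cr)$ is coherent on $B(x,r)$ for a suitable $C$.

**Lemma 4.5** *A coherent transport of a compact set extends to a transport of an open saturated set.*

*Proof.* Let pairs $(z_j,z_j')\in E$ converge to $(z,z')$. Let stable paths $\sigma_j,\sigma_j'$ starting at $z_j,z_j'$ converge in $\mathcal P$ to paths which belong to one transport of $E(z)$. We claim that, for large $j$, the paths $\sigma_j$ and $\sigma_j'$ belong to one transport of $E(z_j)$.

Join $z$ to $z'$ by a path in $E(z)$, and extend the transport from this path to a neighborhood $U$ of it. By Lemma 4.2(1) and (4), for large $j$ the points $z_j$ and $z_j'$ are joined by a path in $U\cap E(z_j)$. The claim now follows from completeness and (T1).

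Extend the given transport to a neighborhood of the compact set. By the claim it is coherent on a smaller open neighborhood $V$. Extend it class by class to the saturation of $V$, which is open by Lemma 4.2(1). The same lemma and the claim show that the extension is continuous. ∎

### 4.6 The inductive step

**Proposition 4.6** *Let $E$ be a closed, connected, local and complete relation whose classes are not whole leaves. Then there is a relation $E^+\supset E$ with the same four properties and $\dim E^+\ge\dim E+1$. Its classes carry a pseudometric $D$, vanishing exactly on $E$, such that for some $p\ge1$*
$$D(fx,fy)=\Lambda^pD(x,y)\quad\text{and}\quad D(hx,hy)\le C_0^p\,D(x,y),$$
*where $h$ is the end map of any transport of an $E^+$-class.*

*Proof.* Consider the closed, connected, local relations which strictly contain $E$. The partition into leaves is one of them. Choose one, $A$, whose dimension exceeds the infimum of their dimensions by less than $1$. Let $P$ and $p$ be given by Proposition 4.4. By Lemma 4.3,
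$$\text{no closed, connected, local relation $A'$ satisfies } E\subsetneq A'\subset P.\tag{4.3}$$

Write $\sim$ for $E$-equivalence. A *chain* from $x$ to $x'$ is a finite, possibly empty, sequence of pairs $(w_i,w_i')$ of points of $A(x)$ with
$$x\sim w_1,\qquad w_i'\sim w_{i+1},\qquad w_m'\sim x'.$$
Its *mesh* is $\max\rho(w_i,w_i')$ and its *cost* is $\sum\rho(w_i,w_i')^p$.

Let $D(x,x')$ be the infimum of the numbers $l$ for which there are chains from $x$ to $x'$ of cost at most $l$, lying in one bounded set, with mesh tending to zero. Define $D^r(x,x')$ in the same way, requiring also that all $E$-classes visited by the chains meet $B(x,r)$.

Then $D$ is a pseudometric with values in $[0,\infty]$, and it depends only on the $E$-classes of the points. A bi-Lipschitz map between leaves with Lipschitz constant $t$ multiplies it by at most $t^p$. By Proposition 4.4(a), $D\ge c\,d_P^{\,p}$. We record two further properties.

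- **(D1)** Take a bounded sequence of chains from $x$, of cost at most $l$ and mesh tending to zero. If $y$ is an accumulation point of the classes they visit, then $D(x,y)\le l$. Indeed, we can stop the chains near $y$ and add one short pair. Filling in the jumps by Lemma 4.2(4) and passing to a limit, we see that every set $\{y: D(x,y)<l\}$ is connected.
- **(D2)** Let $h$ be the end map of a transport of an open saturated set $V$. If a chain and its endpoints lie in a given compact subset of $V$ and the mesh is small enough, then its image is a chain. The mesh is multiplied by at most $C_0$ and the cost by at most $C_0^p$. This follows from (T2) and the locality of $E$ and $A$.

*Step 1. $D(o,z)<\infty$ for some $z\notin E(o)$.*

Take the sequence $x_i$ and the constant $c$ of Proposition 4.4(b). We lift the sequence one step at a time, starting with $w_1=o$. Given $w_i\in P(x_{i-1})\cap B(o,c)$, choose $w_i'\in P(x_i)$ within $\varepsilon$ of $w_i$. If $\operatorname{dist}(o,E(w_i'))\ge c$, stop. Otherwise choose $w_{i+1}\in E(w_i')\cap B(o,c)$.

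The process stops at the latest when $i=m$, since $E\subset P$. The chains lie in $B(o,c+\varepsilon)$ and have bounded cost. Any accumulation point $z$ of their endpoints, as $\varepsilon\to0$, is as required.

*Step 2. There is $C_1$ such that*
$$\operatorname{dist}(x,E(x'))^p\le C_1D(x,x')\quad\text{for all }(x,x')\in A.\tag{4.4}$$

Call a continuum $S$ with $x\in S\subset A(x)\cap B(x,r)$ *null*, with *ball* $B(x,r)$, if each of its points is a limit of points $y_j$ with $D^r(x,y_j)\to0$. A null continuum lies in $P(x)$, since $D\ge c\,d_P^{\,p}$. Let $R$ be the relation generated by $E$ and all null continua. Then $A'=\bar R$ is closed and connected, and $E\subset A'\subset P$.

We check that $A'$ is local. Let $h$ be the end map of a transport defined near $x_*$. Choose a ball $B$ about $x_*$ on which the transport is coherent and $h$ is $C_0$-Lipschitz. By Lemma 4.5 and (D2), $h$ takes a null continuum whose ball lies in $B$ to a null continuum.

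Each point $a_i$ of Lemma 4.2(3) is linked to $o$ by finitely many null continua and $E$-equivalent pairs. So if $(x,x')\in A'$ is close to $x_*$, every step $(x_k,x_{k+1})$ is linked by such pairs and continua lying, with their balls, in $B$. Hence $(hx,hx_k)\in R$ for all $k$, and $(hx,hx')\in A'$.

By (4.3) we conclude that $A'=E$. So every null continuum lies in an $E$-class.

Now suppose that (4.4) fails. Using charts, we find $z_j\in A(o)$ with $\operatorname{dist}(o,E(z_j))\ge1$ and $D(o,z_j)<1/j$. Fix $j$ and take a bounded sequence of chains from $o$ to $z_j$, of cost less than $1/j$ and mesh tending to zero. Stop each at the first class whose distance from $o$ is at least $1$.

The earlier classes meet $B(o,1)$. By Lemma 4.2(2), as the mesh tends to zero, each of their points in $B(o,1)$ becomes uniformly close to the next class. By Lemma 4.2(4), the visited classes therefore contain a sequence of points from $o$ to the last class, with steps tending to zero, inside a ball $B(o,r)$ whose radius is independent of $j$.

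In the limit we obtain a continuum $S_j\subset A(o)\cap B(o,r)$. It contains $o$ and a point $y$ with $\operatorname{dist}(o,E(y))\ge1$. As in (D1), $D^r(o,\cdot)\le1/j$ on $S_j$. A Hausdorff limit of the $S_j$ is a null continuum not contained in $E(o)$. This contradiction proves (4.4).

*Step 3. The relation $E^+=\{D<\infty\}$.*

It is connected by (D1) and strictly contains $E$ by Step 1. Let $(x,x')$ lie in its closure and apply Lemma 4.2(3). Concatenate the images under $g_0,\dots,g_{k-1}$ of chains from $o$ to the $a_i$, and add the pair $(x_k,x')$. This gives chains from $x$ to $x'$ of arbitrarily small mesh, lying in $B(x,C\rho(x,x'))$, with cost at most $C\rho(x,x')^p$. Thus $E^+$ is closed, and
$$D\le C\rho^p\quad\text{on }E^+.\tag{4.5}$$
Applying Lemma 4.5 and (D2) to these chains shows that $E^+$ is local.

Since $D$ depends only on $E$-classes, (4.4) and (4.5) show that $E$ is parallel in $E^+$. So $\dim E^+\ge\dim E+1$ by Lemma 4.3.

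*Step 4. $E^+$ is complete.*

The set $T_l(x)=\{z:D(x,z)<l\}$ is saturated and connected. We first show that, if it has a transport with end map $h$, then
$$D(hx,hz)\le C_0^p\,D(x,z)\quad\text{for all }z\in T_l(x).\tag{4.6}$$
Take a bounded sequence of chains from $x$ to $z$, of cost at most $l'<l$ and mesh tending to zero. By (D1), their accumulation points form, together with $x$ and $z$, a compact subset of $T_l(x)$. The transport is coherent on this subset. So it extends from there to an open saturated set, which contains a compact set containing all but finitely many of the chains. Now (D2) gives (4.6).

Choose $l$ with $C_1C_0^p\,l\le1$, and let $\sigma$ be any stable path from $x$. By (T3) and Lemma 4.5, we can divide $\sigma$ into finitely many pieces so that the saturation of the unit ball at the start of each piece has a transport along that piece.

Suppose that $T_l(x)$ has been transported along several pieces, up to the point $y$. By (4.6) and (4.4), its image lies in the saturation of $B(y,1)$. So the transport continues along the next piece. Hence $T_l(x)$ has a transport along all of $\sigma$.

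Finally, $T_{\Lambda^{np}l}(x)=f^nT_l(f^{-n}x)$, and these sets form a relatively open exhaustion of $E^+(x)$. Their transports along $\sigma$ agree by (T1). So $E^+$ is complete, and (4.6) holds on whole classes. ∎

We start with the trivial relation $E_0$ and apply the proposition repeatedly. Since dimensions are bounded, we obtain relations
$$E_0\subset E_1\subset\dots\subset E_k,$$
with pseudometrics $D_1,\dots,D_k$, where the classes of $E_k$ are the unstable leaves. Since $E_k$ is complete, Lemma 2.2 shows that $f$ has global product structure.

## 5 Proof of Theorem 3.1: the algebraic model

### 5.1 Admissible subgroups

The deck group $G$ acts diagonally on $\tilde M=X\times Y$. It is torsion free, since $\tilde M$ is contractible. It acts freely on $X$, since stable leaves are simply connected. Let $F$ be the lift of $f$ fixing a point $(x_0,y_0)$ over $o$, and put $\varphi(g)=FgF^{-1}$. We write $\rho_y$ for the metric $\rho$ on $X\times\{y\}$.

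Identify $X$ with $L$ through $X\times\{y_0\}$. Then $F$ acts on $X$ as $f$, and each $g\in G$ acts as the end map of a transport of $L$. So $G$ preserves each $E_j$ and distorts $D_j$ by a bounded factor.

A *length function* on a group is a nonnegative, symmetric, subadditive function vanishing at the identity. We call it *expanding* if $\ell\circ\varphi=\mu\ell$ for some $\mu>1$. The subgroups $G_j=\{g:gx_0\in E_j(x_0)\}$ increase from $G_0=1$ to $G_k=G$. The formula
$$\ell_j(g)=\sup_{a\in G}D_j(ax_0,agx_0)\tag{5.1}$$
defines an expanding length function on $G_j$ whose zero set is $G_{j-1}$.

Call a subgroup $H=\varphi(H)$ *admissible* if it is finitely generated and acts cocompactly on a set $Z=X'\times Y'$, where $X'\ni x_0$ and $Y'\ni y_0$ are closed and invariant under $H$ and $F$. The group $G$ is admissible, and so is any characteristic subgroup of finite index in an admissible group.

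Fix an equivariant map $\omega\colon Z\to H$ such that $\omega(z)^{-1}z$ stays in a compact set. Then $\omega(z)^{-1}\omega(z')$ takes finitely many values when $z,z'$ are at bounded distance in $\tilde M$, and so does $\varphi(\omega(z))^{-1}\omega(Fz)$.

Sections 5.2–5.4 use only global product structure. So they apply to $f^{-1}$ as well.

### 5.2 Linear representations

**Lemma 5.1** *Let $H$ be admissible.*

1. *The map induced by $\varphi$ on $H_1(H;\mathbb R)$ is hyperbolic.*
2. *For any finite dimensional complex representation $\theta$ of $H\rtimes_\varphi\mathbb Z$, the group $\theta(H)$ has a unipotent subgroup of finite index.*

*Proof.* (1) Let $\chi\colon H\to\mathbb C$ be a homomorphism with $\chi\circ\varphi=\zeta\chi$ and $|\zeta|=1$. The function
$$S_n(z)=\operatorname{Re}\big(\zeta^{-n}\chi(\omega(F^nz))-\chi(\omega(z))\big)$$
is $H$-invariant and bounded. Choose $z_n=(x_n,y_n)$ in a fixed compact set so that $S_n(z_n)\ge\sup S_n-1$. Along a subsequence, $x_n\to x$.

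For any $y'\in Y'$, the points $F^n(x_n,y')$ and $F^nz_n$ are within distance $1$ for large $n$. Comparing the values of $S_n$ gives $\operatorname{Re}\chi\circ\omega\ge-C$ on $\{x\}\times Y'$. The same argument for $F^{-1}$ and $-\chi$ gives $\operatorname{Re}\chi\circ\omega\le C$ on some $X'\times\{y\}$.

Evaluating at $(x,hy)=h(h^{-1}x,y)$, we get $\operatorname{Re}\chi(h)\ge-2C$ for all $h\in H$. So $\operatorname{Re}\chi=0$. The same holds for $i\chi$, and hence $\chi=0$.

(2) First let $\theta$ be an irreducible representation on a space $V$ over a local field, and let $T=\theta(F)$. Put $|v|_z=\|\theta(\omega(z))^{-1}v\|$, and use the dual norms for covectors.

Choose $z_n$ in a fixed compact set and covectors $\xi_n$ which maximize the ratio $|\xi\circ T^n|_z/|\xi|_{F^nz}$ up to a factor of $2$. After normalization, $\xi_n\circ T^n$ subconverges to a covector $w\ne0$. The comparison used in (1) shows that $|w|_z$ is bounded on some set $\{x\}\times Y'$.

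The covectors which are bounded on some such set form an invariant set, so they span $V^*$. In the same way, the vectors $v$ which are bounded on some set $X'\times\{y\}$ span $V$. For such $w$ and $v$,
$$|w(\theta(h)v)|\le|w|_{(x,hy)}\,|v|_{(h^{-1}x,y)}\le C\quad\text{for all }h\in H.$$
Thus $\theta(H)$ is bounded. Passing to composition factors, we see that in any representation over a local field the eigenvalues of $\theta(h)$ have absolute value $1$.

A complex representation of $H\rtimes\mathbb Z$ is defined over a finitely generated field, to which we may adjoin a given eigenvalue. An element of infinite multiplicative order in such a field has absolute value different from $1$ under some embedding into a local field [T, Lemma 4.1]. So all eigenvalues of $\theta(h)$, $h\in H$, are roots of unity.

Finally, a finitely generated linear group has a finite index subgroup in which no eigenvalue is a nontrivial root of unity [R, Theorem 6.11]. ∎

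### 5.3 Expanding length functions

**Lemma 5.2** *Let $\ell$ be an expanding length function on an admissible group $H$. Then there are a characteristic subgroup $H_0$ of finite index, a simply connected nilpotent Lie group $N$ with a left-invariant distance inducing its topology, and a homomorphism $\iota\colon H_0\to N$ with dense image, such that $\ell(h)=\operatorname{dist}(1,\iota h)$.*

*Proof.* Let $Q$ be the Hausdorff completion of $H$ for the pseudometric $\ell(h^{-1}h')$, with base point $q_0$. The group $H$ acts by isometries, and $\varphi$ acts as a similarity of ratio $\mu$ fixing $q_0$.

The limit
$$\pi(z)=\lim_{n\to\infty}\varphi^{-n}\omega(F^nz)$$
exists in $Q$ and stays at bounded distance from $\omega(z)$. It is equivariant for $H$ and $F$, and it depends only on the coordinate $x\in X'$. By scaling,
$$\operatorname{dist}(\pi x,\pi x')\le C\rho_y(x,x')^{\beta}\quad\text{for all }y\in Y',\text{ where }\Lambda^\beta=\mu.\tag{5.2}$$

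We show that $Q$ is proper. Suppose that $h_1,\dots,h_m\in H$ lie in the unit ball about $q_0$ and are $\varepsilon$-separated, with $\varepsilon\le1$. Given $(x,y)\in Z$, choose $h\in H$ with $\operatorname{dist}(hq_0,\pi x)<1$. The points $hh_ix_0$ have $\varepsilon$-separated $\pi$-images within distance $2$ of $\pi x$. The same points serve for all nearby $(x,y)$. By cocompactness, such $m$ points can always be found within a $\rho_y$-distance $R$ of $x$, where $R$ does not depend on $(x,y)$.

Choose $n$ with $\mu^{-n}\le\varepsilon/20$. Work in $X'\times\{y_0\}$, starting from $x_0$. At stage $i$, replace each point by $m$ points as above, rescaled by $F^{-ni}$. After $j$ stages we have $m^j$ points in a ball whose radius does not depend on $j$, and their images are $c\mu^{-nj}$-separated. By (5.2) and (2.1), $m^j\le C\Lambda^{nj\delta}$. So $m\le\Lambda^{n\delta}$, a bound which depends only on $\varepsilon$. Hence $Q$ is proper.

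The closure $\mathbf L$ of the image of $H$ in $\operatorname{Isom}(Q)$ is locally compact and transitive, with compact stabilizers. The images under $\varphi^{-n}$ of a finite generating set generate $H$, and their lengths tend to zero. So any two points of $Q$ are joined by arbitrarily short steps. It follows that every open subgroup of $\mathbf L$ is transitive, and hence has finite index. Thus $\mathbf L/\mathbf L^0$ is compact.

By the Gleason–Yamabe theorem [MZ], $\mathbf L$ has a largest compact normal subgroup, and the quotient by it is a Lie group. The orbit of $q_0$ under this subgroup is compact and invariant under the similarity, so it is a point. Being normal, the subgroup is trivial. So $\mathbf L$ is a Lie group with finitely many components.

Apply Lemma 5.1(2) to the adjoint action. A characteristic finite index subgroup $H_0$ maps densely into $N=\mathbf L^0$ and has unipotent adjoint image. So $N$ is nilpotent. Its maximal compact subgroup is characteristic, and therefore trivial. Hence $N$ is simply connected and acts simply transitively on $Q$. ∎

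### 5.4 Commutator subgroups

**Lemma 5.3** *If $H$ is admissible, then so is the kernel $H'$ of $H\to H_1(H;\mathbb R)$.*

*Proof.* Let $H_1(H;\mathbb R)=V^u\oplus V^s$ be the splitting given by Lemma 5.1(1). Let $a\colon H\to V^u$ and $a'\colon H\to V^s$ be the corresponding homomorphisms. The limits
$$\lim\varphi_*^{-n}a(\omega(F^nz))\quad\text{and}\quad\lim\varphi_*^{n}a'(\omega(F^{-n}z))$$
define equivariant maps $X'\to V^u$ and $Y'\to V^s$, which are continuous as in (5.2). Let $X''$ and $Y''$ be their zero sets. On $X''\times Y''$ the homology class of $\omega$ is bounded, so it takes finitely many values. Hence $H'$ acts cocompactly on $X''\times Y''$.

It remains to show that $H'$ is finitely generated. By the formula of Section 2.2, there is a proper translation invariant metric $|\cdot|$ on $V^u$ with $|\varphi_*v|=\mu|v|$ for some $\mu>1$. Fix generators of $H$. Let $b(h)$ be the infimum, over words representing $h$, of the diameter of the image under $a$ of the set of prefixes.

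This is a length function with $b\ge|a|$ and $b(\varphi^{\pm1}h)\le\mu^{\pm1}b(h)+C$. Therefore $\ell=\lim\mu^{-n}\,b\circ\varphi^n$ exists and is an expanding length function. It satisfies $|\ell-b|\le C$, $\ell\ge|a|$, and
$$\ell(h_1\cdots h_m)\le\operatorname{diam}\{a(h_1\cdots h_i):0\le i\le m\}+2\max_i\ell(h_i).\tag{5.3}$$

Apply Lemma 5.2 to $\ell$. The map $a$ induces a continuous homomorphism $N\to V^u$, whose kernel is connected. For $h\in H_0\cap\ker a$, join $1$ to $\iota h$ in this kernel and approximate the path by points of $\iota H_0$. Then (5.3) gives $\ell(h)=0$. Hence $b$ is bounded on $\ker a$, and in particular on $H'$.

We now use the invariant $\Sigma$ of Bieri, Neumann and Strebel [BNS]. It consists of the nonzero characters $\chi\colon H\to\mathbb R$ for which there is $C$ such that every $h$ with $\chi(h)\ge0$ is represented by a word whose prefixes all have $\chi\ge-C$. It is an open cone, invariant under automorphisms. If it contains all nonzero characters, then $[H,H]$ is finitely generated.

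Any $h\in H$ is the product of an element of $H'$ and a word whose prefixes stay near a straight segment in $H_1(H;\mathbb R)$. Since $b$ is bounded on $H'$, every nonzero character factoring through $V^u$ lies in $\Sigma$. Using $f^{-1}$, we get the same for $V^s$.

For any other nonzero character $\chi$, the rays of $\chi\circ\varphi^n$ accumulate on characters factoring through $V^u$. So $\chi\in\Sigma$ by openness and invariance. Thus $[H,H]$ is finitely generated, and it has finite index in $H'$. ∎

### 5.5 Conjugacy to an affine map

We claim that every admissible $H$ is virtually polycyclic. Let $H\ne1$, and let $j$ be least with $H\subset G_j$. The function $\ell_j$ of (5.1) is nonzero on $H$, so Lemma 5.2 gives $\iota\colon H_0\to N$ with $N\ne1$. We use lexicographic induction on $(j,\dim N)$.

The group $H_0'$ is admissible by Lemma 5.3, and $\iota H_0'\subset[N,N]$. So either $H_0'\subset G_{j-1}$, or the completion of $(H_0',\ell_j)$ has smaller dimension than $N$. By induction $H_0'$ is virtually polycyclic. Since $H_0/H_0'$ is finitely generated abelian, the claim follows.

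Thus $G\rtimes_\varphi\mathbb Z$ is virtually polycyclic, and hence linear by the Auslander–Swan theorem. By Lemma 5.1(2), $G$ has a characteristic nilpotent subgroup $H$ of finite index. The groups $H\supset H'\supset H''\supset\cdots$ are admissible and eventually trivial. By Lemma 5.1(1), $\varphi$ is hyperbolic on each successive quotient, and hence on the Mal'cev completion of $H$.

We now return to the original diffeomorphism $f$ and choose a lift $\tilde f$. Some positive power of the automorphism of $G$ induced by $\tilde f$ equals a power of $\varphi$ composed with conjugation by an element of $H$. So this automorphism is also hyperbolic on the Mal'cev completion, which we now denote by $N$.

Being torsion free and virtually nilpotent, $G$ acts on $N$ as the deck group of an infranilmanifold. Every automorphism of $G$ is conjugation by an affine map of $N$ (Lee and Raymond [LR]). Let $\Psi$ be the affine map corresponding to $\tilde f$. It is hyperbolic.

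Every sequence in $N$ which is a $\Psi$-orbit up to bounded errors stays at bounded distance from a unique orbit; this is the basis of Franks' semiconjugacy [Fr]. Applying this to the images of $\tilde f$-orbits under a continuous equivariant map $\tilde M\to N$, we get a continuous $G$-equivariant map $\pi\colon\tilde M\to N$ with $\pi\tilde f=\Psi\pi$.

If $\pi z=\pi z'$, then $\tilde f^nz$ and $\tilde f^nz'$ stay at bounded distance for all $n\in\mathbb Z$. By global product structure and cocompactness, the stable and unstable leafwise distances between their coordinates are bounded as well. This forces $z=z'$.

So $\pi$ descends to an injective homotopy equivalence $M\to G\backslash N$ between closed connected manifolds. By invariance of domain it is a homeomorphism, and it conjugates $f$ to an affine map. This completes the proof of Theorem 3.1. ∎

## 6 Proofs of Theorem 3.2 and the corollaries

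### 6.1 Proof of Theorem 3.2

The union of the leaves equivalent to $W^u(w)$ is the union of the closed sets $U_n=\{z:(w,z)\in\mathcal A(n,n)\}$. Suppose that it is nonmeager, or has positive measure for a measure as in the theorem. Then some $U_n$ has nonempty interior or positive measure, and $U_n\times U_n\subset\mathcal A(K,r)$ for suitable $K$ and $r$.

A transitive Anosov diffeomorphism of a connected manifold is topologically mixing. So in either case a dense set of pairs visits $U_n\times U_n$ infinitely often. By (4.1), $\mathcal A(K,0)=M\times M$. Then $f$ is algebraic by Theorem 3.1, a contradiction. ∎

### 6.2 Proof of Corollary 3.3

Let $h=h_{x'}^{-1}h_x$. The maps $f^nhf^{-n}=h_{f^nx'}^{-1}h_{f^nx}$ and their inverses are uniformly equicontinuous. Hence $h$ changes $\tau$ by a bounded amount, and it is bi-Lipschitz with respect to $\rho$. So Theorem 3.1 applies. ∎

### 6.3 Proof of Corollary 3.4

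Theorem 3.1 conjugates the Anosov element to a hyperbolic affine map. The other elements become homeomorphisms commuting with this map, and such homeomorphisms are affine; see [KS, Section 2.3]. ∎
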